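\documentclass[10pt,a4paper]{llncs}
\usepackage{times,amsmath,amssymb,cite}

\newcommand{\Fold}{\textsc{Fold}}
\newcommand{\Ins}{\textsc{Insert}}
\newcommand{\Look}{\textsc{Look}}
\newcommand{\Repair}{\textsc{Repair}}
\newcommand{\test}{\mathit{test}}
\newcommand{\row}{\mathit{row}}
\newcommand{\rot}{\mathit{rot}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}

\title{Learning Deterministic Rabin, Streett and Muller Automata\\
with Compressed Membership Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that an $\omega$-regular language can be learned exactly in time
quasi-polynomial in the size of its smallest deterministic Rabin or Streett
automaton, and in time polynomial in the size of its smallest deterministic
Muller automaton. These automata can be exponentially smaller than
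deterministic parity automata and than the families of DFAs used by existing
learners. Our algorithms are deterministic. They pose equivalence queries with
programs as hypotheses, and membership queries whose words are written as
straight-line programs. The main idea is a dichotomy for Rabin automata. Either
the acceptance condition can be learned like a Horn formula, or the learner
doubles the number of hidden states that it can prove to be distinct.
\end{abstract}

\section{Introduction}
Active learning constructs an automaton from questions put to a teacher. On
finite words, Angluin's algorithm $L^*$~\cite{Ang87} does so in time polynomial
in the minimal DFA, and this guarantee underlies its use in verification and
model inference. Liveness and fairness call for automata on infinite words.
There one wants the same guarantee: a language with a small deterministic
automaton should be cheap to learn.

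Maler and Pnueli~\cite{MP95} achieved this for weak automata. Learners for all
$\omega$-regular languages are measured against other representations: a DFA
for the ultimately periodic words~\cite{FCCTW08}, families of DFAs
(FDFAs)~\cite{AF16,BLLS25}, or strongly unambiguous and multiplicity
automata~\cite{AAF20}. Li, Chen, Zhang and Liu~\cite{LCZL17} made FDFA learning
work with a B\"uchi automaton teacher. Parity automata can be learned with extra
queries that reveal the loop structure of the target automaton~\cite{MO22}.
Recent work gives new canonical models~\cite{ES22,CLW26} and passive
learners~\cite{AF24,LW25}. The passive learners of~\cite{AF24} cover Rabin,
Streett and Muller automata with one state per residual language, but in active
learning this restriction does not help~\cite{BL21}. To our knowledge, no
published learner is subexponential in the size of any of these three types.
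Nondeterministic automata are out of reach under cryptographic
assumptions~\cite{AK95}.

Translating the three types into another model does not solve the problem. The
translation into deterministic parity automata is exponential~\cite{Lod99,Bok17},
and the following example shows the gap between Rabin automata and FDFAs.

\begin{example}\label{ex:horn}
Let $L_k$ contain the words over $\{a_1,b_1,\dots,a_k,b_k\}$ in which, for some
$i$, the letter $a_i$ occurs infinitely often and $b_i$ does not. A Rabin
automaton that remembers the last letter has $2k$ states and $k$ pairs. Two
words made of different sets of letters $b_i$ are distinguished, as periods, by
appending some $a_i$. So the canonical FDFAs of $L_k$ have at least $2^k$ states.
\end{example}

We learn deterministic Rabin and Streett automata of size $N$ in time
$N^{O(\log^2 N)}$, and deterministic Muller automata in polynomial time. Our
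model is more liberal than that of $L^*$ in two ways. First, the words of a
membership query are given by a straight-line program and may be exponentially
long. The answer depends only on the language, and a teacher who holds a B\"uchi
automaton, as in~\cite{LCZL17}, computes it in polynomial time. Second, a
hypothesis is a program that classifies ultimately periodic words, as in
mistake-bound learning~\cite{Lit88}. It need not be an automaton of the target
type. We do not obtain these bounds for uncompressed queries.

Several ingredients come from earlier work. Nested loops of alternating
acceptance are the chains of Wagner~\cite{Wag79} and the flowers of Niwi\'nski
and Walukiewicz~\cite{NW98}. Singling out a state by a long word is the idea
behind the pointed and central words of~\cite{LW25,CLW26}. Rejecting sets of a
Rabin condition are closed under union~\cite{Zie98}, and our treatment of the
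pairs is inspired by the Horn learner of Angluin, Frazier and Pitt~\cite{AFP92}.
The shape of our recursion recalls Parys's algorithm for parity
games~\cite{Par19}. The new difficulty is that the Horn structure holds only for
loops through a common state, and the learner cannot see the states.

Our contributions are as follows. (1) A procedure that extracts a small DFA from
nested loops without identifying any state of the target. (2) A polynomial-time
learner for Muller automata. (3) As the main result, a quasi-polynomial learner
for Rabin and Streett automata. All proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}
A \emph{DFA} over $\Sigma$ has an initial state and a partial transition
function, but no accepting states. We write $d\cdot w$ for the state reached
from $d$ on $w$. The DFA \emph{reads} $w$ if this is defined for the initial
state. The word $w$ \emph{fixes} $d$ if $d\cdot w=d$.

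A \emph{deterministic $\omega$-automaton} $A$ is a complete DFA with state set
$Q$ in which every subset of $Q$ has a \emph{status}, accepting or rejecting. A
word is accepted if the set of states visited infinitely often is accepting. A
\emph{Muller} automaton has a list $\mathcal F$ of its $k$ accepting sets. A
\emph{Rabin} automaton has $k$ pairs $(\Inf_c,\Fin_c)$. A set \emph{satisfies}
pair $c$ if it meets $\Inf_c$ and avoids $\Fin_c$, and it is accepting if it
satisfies some pair. The \emph{size} of $A$ is $\max(|Q|,|\Sigma|,k,2)$. A
\emph{Streett} automaton is a Rabin automaton with the statuses exchanged, so it
is learned by negating answers and hypotheses. We use two properties of Rabin
conditions.
\begin{enumerate}
\item[(R1)] The union of two rejecting sets is rejecting.
\item[(R2)] If $I$ satisfies $c$ and $I'$ avoids $\Fin_c$, then $I\cup I'$
satisfies $c$.
\end{enumerate}

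A \emph{straight-line program} (SLP) is a sequence of definitions, each of which
is a letter, the empty word $\eps$, or the concatenation of two earlier words. A
word of depth $d$ has length at most $2^d$. A power $w^i$ adds $O(\log i)$ to the
depth. A prefix or suffix can be built in polynomial time without increasing the
depth. The effect of a word on an automaton is computed in polynomial time by
composing along the SLP.

Let $L$ be the language of the target $A$. A \emph{membership query} gives $u$
and $v\neq\eps$ by an SLP and asks whether $uv^\omega\in L$. An
\emph{equivalence query} gives a program that classifies pairs $(u,v)$ in time
polynomial in its own size and $|uv|$. The teacher confirms that it accepts
exactly the pairs with $uv^\omega\in L$, or returns any pair on which it errs.

\section{Learning Framework based on Anchors}\label{sec:framework}

\subsubsection*{Overview of the framework:}
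The learner guesses a bound $N$ on the size of $A$, starting from $2$. As
in~\cite{AF16,LCZL17}, it keeps a \emph{leading automaton} $M$. This is a
complete DFA whose states are words with pairwise different residual languages,
so it has at most $|Q|$ states. Write $M(y)$ for the state reached on $y$. If
exactly one of $yw^\omega$ and $M(y)w^\omega$ is in $L$, the usual counterexample
analysis \emph{refines} $M$ by a new state. We perform it by binary
search~\cite{RS93}, so $y$ may be compressed.

A \emph{phase} is a period in which $N$ and $M$ are fixed. Put
$\ell=\lfloor\log_2N\rfloor+1$. Let $K=N^2$ for Muller targets and
$K=N^{\ell+2}$ for Rabin targets. Put $\pi=K!$ and $\Lambda=K^4$. A quantity is
\emph{small} if it is bounded by a fixed polynomial in $K$.

Each phase starts a fresh \emph{progress learner} for every state $\tilde u$ of
$M$. For this learner, a nonempty word $w$ that fixes $\tilde u$ is
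\emph{positive} if $\tilde uw^\omega\in L$ and \emph{negative} otherwise. The
progress learner predicts this \emph{sign} without queries, and it is updated
after each mistake.

On input $(u,v)$, the hypothesis computes $w=v^\pi$ and $\tilde u=M(uw)$, and
outputs the prediction for $w$ of the learner at $\tilde u$. On a
counterexample, we refine $M$ if $uww^\omega$ and $\tilde uw^\omega$ differ in
membership. Otherwise the progress learner has made a mistake, and it receives
$w$ as an \emph{example}.

\subsubsection*{Sound phases:}
A phase is \emph{sound} if for every $\tilde u$ we have
\[
\tilde u\,y_1y_2y_3\,w^\omega\in L\iff \tilde u\,w^\omega\in L
\]
for all words $y_1,y_2,y_3$ and $w\ne\eps$ that fix $\tilde u$ and have been
built in the phase. The empty word counts as built. We abort a phase if it
violates a bound or an assertion proved below. We then check soundness by
membership queries. A violation refines $M$, and if there is none we double $N$.
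\emph{All lemmas assume that the phase is sound and that $N$ is at least the
size of $A$.}

\subsubsection*{Domains and anchors:}
Fix $\tilde u$, and let $q$ be the state of $A$ after $\tilde u$. A progress
learner works on a \emph{domain} $D$, which is a DFA with a base state $d_0$ and
at most $K/N$ states. A \emph{loop} is a word that fixes $d_0$. The outermost
domain is $M$ with base $\tilde u$, and the loops of all other domains will be
loops of this one.

An \emph{anchor} is a loop of the form $v^\pi$ with $v\ne\eps$. In particular,
examples are anchors. For an anchor $e$ and a loop $w$, put
\[
e\odot w=(ewe)^\pi .
\]
Anchors obtained from $e$ by zero or more such steps are \emph{extensions} of
$e$. An anchor $e$ \emph{occurs} in an anchor $y$ if $y=\mu e\nu$ for loops
$\mu,\nu$. We then put $\rot(y,e)=e\odot(\nu y\mu)$. All occurrences that we use
can be read off the SLP.

The following notions serve only the analysis. A \emph{node} is a state of the
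product $A\times D$, and an \emph{edge} is one of its transitions. There are at
most $K$ nodes and $K^2$ edges. Loops are always applied to nodes with second
component $d_0$. Let $C(p,w)$ be the set of edges on the run from $p$ on $w$.
The status of a set of edges is that of the set of states of $A$ on it. We say
that $w$ \emph{fixes $p$ inside} $C$ if $p\cdot w=p$ and $C(p,w)\subseteq C$.
Two loops are in the same \emph{class}, written $w\equiv w'$, if
$p\cdot w=p\cdot w'$ and $C(p,w)=C(p,w')$ for all $p$. This is a congruence, and
it preserves signs.

A node $(q\cdot y_1y_2y_3,d_0)$, with $y_1,y_2,y_3$ as above, is
\emph{reliable}. If a built loop $w$ fixes a reliable node $p$, then $w$ is
positive iff $C(p,w)$ is accepting. This is our only use of soundness.

\begin{lemma}[Anchors]\label{lem:anchor}
Let $e$ be an anchor and $w$ a loop.
\begin{enumerate}
\item[(a)] For every $p$, the word $e$ fixes $p\cdot e$ inside $C(p,e)$. In any
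DFA with at most $K$ states, $e$ fixes every state of the form $d\cdot e$.
\item[(b)] If $e\odot w$ fixes $p$, then $e$ fixes $p$ and
$C(p,e)\cup C(p,w)\subseteq C(p,e\odot w)$.
\item[(c)] If $e$ and $w$ fix $p$, then so does $e\odot w$, with equality in (b).
\item[(d)] Along a sequence of extensions, the class changes at most $\Lambda$
times and never returns to an earlier value.
\item[(e)] If $e$ occurs in an anchor $y$, then $\rot(y,e)$ has the sign of $y$.
\end{enumerate}
\end{lemma}

\section{From Flowers to DFAs}\label{sec:fold}

\begin{definition}[Flower]
A \emph{flower} of height $h$ is a sequence $T=(t_0,\dots,t_h)$ of anchors with
alternating signs in which each $t_i$ extends $t_{i-1}$. Its \emph{bottom} is
$t_0$ and its \emph{top} is $t_h$. Its \emph{roots} are the nodes
$(q\cdot u,d_0)\cdot t_h$, where $u$ is a built word that fixes $\tilde u$ in
$M$. The \emph{main root} is the one with $u=\eps$.
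\end{definition}

To \emph{offer} a loop $w$ to $T$, we compute $t_0'=t_0\odot w$ and
$t_i'=t_{i-1}'\odot t_i$. The offer is \emph{accepted} if each $t_i'$ has the
sign of $t_i$. In that case $(t_0',\dots,t_h')$ replaces $T$.

\begin{lemma}[Flowers]\label{lem:flower}
Let $x$ be a root of $T$ and put $C_i=C(x,t_i)$.
\begin{enumerate}
\item[(a)] Every $t_i$ fixes $x$, and $C_0\subsetneq\dots\subsetneq C_h$. Hence
$h<K^2$.
\item[(b)] If $w$ fixes $x$ and each $C_i\cup C(x,w)$ has the status of $C_i$,
then $w$ is accepted.
\item[(c)] If $t_0'\equiv t_0$, then $t_i'\equiv t_i$ for all $i$.
\item[(d)] Let $b$ be an anchor whose sign differs from that of $t_0$. Let
$r,\rho$ be loops such that $rb\rho$ fixes the main root $x$ inside $C_0$. Put
$s_{-1}=b$ and $s_i=s_{i-1}\odot(\rho\,t_i\,rb)$. Then $(b,s_0,\dots,s_h)$ is a
flower.
\end{enumerate}
\end{lemma}

\subsubsection*{The procedure $\Fold(T,V)$:}
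The procedure extends $T$ and returns a DFA $H$ that has been checked on a list
$V$ of words. The list may depend on $H$. It uses three further lists, which its
caller keeps between calls: suffixes $S$, return words $R$, and old bottoms $O$.
Initially $S=R=\{\eps\}$ and $O=\emptyset$. No word is marked when a call starts.

The value $\test(w)$ is $1$ if $w$ is marked. Otherwise we offer the loops $wc$
with $c\in R$ until one is accepted. If none is, the value is $0$. If one is, the
value is $1$, we mark $w$, and we add to $R$ the word $c'$ with
$t_0\,w\,c'=t_0\odot(wc)$, where $t_0$ is the bottom before the offer. Let
$\row(w)=(\test(wy))_{y\in S}$. A \emph{pass} has three steps.
\begin{enumerate}
\item Offer each word of $O$ that has not yet been accepted in this call.
\item Build $H$ by breadth-first search in a fixed order. Its states are words,
and $\eps$ is initial. A state $r$ has no $a$-transition if $\row(ra)$ is zero.
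Otherwise the transition leads to the state $r'$ with $\row(r')=\row(ra)$ and
$d_0\cdot r'=d_0\cdot ra$. If there is no such state, $ra$ becomes one. Abandon
the pass if more than $K$ states appear.
\item For each $w\in V$, compare $\row(w)$ with the row of the state $H(w)$, or
with zero if $H$ does not read $w$. Suppose they differ at $y\in S$. For a
factorization $w=w_1w_2$ consider $\test(H(w_1)w_2y)$, taken as $0$ if $H$ does
not read $w_1$. Binary search finds $w=w_1aw_2$ such that this value differs
before and after $a$. Add $w_2y$ to $S$ and end the pass. Tests inside the search
are run without changing $T$, $R$ or the marks, and only those at the two final
positions are then run for real.
\end{enumerate}
The procedure stops after the first pass that accepts no offer and adds no
suffix. It then appends the bottom to $O$.

\begin{lemma}[Properties of $\Fold$]\label{lem:fold}
$\Fold$ makes a small number of passes, and $H$ has at most $|Q|\cdot|D|$ states.
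Let $x$ be any root of the resulting flower and $t_0$ its bottom. For all
$w,w'\in V\cup\{\eps\}$:
\begin{enumerate}
\item[(a)] If $H$ reads $w$, we know a word $\rho(w)$ such that $w\rho(w)$ fixes
every node $p$ fixed by $t_0$, inside $C(p,t_0)$.
\item[(b)] If $w$ fixes $x$ inside $C(x,t_0)$, then $w$ fixes the initial state
of $H$.
\item[(c)] If $H$ reads $w$ and $w'$, and $x\cdot w=x\cdot w'$, then
$H(w)=H(w')$.
\end{enumerate}
\end{lemma}

A system of \emph{keys} for a family of flowers assigns a value to each flower,
subject to the following condition. Two flowers with the same key have the same
main root, and there the bottom of either one satisfies the hypothesis of
Lem.~\ref{lem:flower}(b) for the other. The learner does not know the keys.

\begin{lemma}[Number of DFAs]\label{lem:count}
If the flowers returned by a sequence of calls with common lists $S,R,O$ have a
system of $\kappa$ keys, then the calls return at most $\kappa(K^2+1)(K+1)^2$
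different DFAs.
\end{lemma}

\subsubsection*{Separators:}
A \emph{separator} for a positive anchor $z$ tells the class of $z$ from the
negative words of the form $z\odot w$. It keeps its own lists, a flower, which is
initially $(z)$, and the DFA $H$ last returned by $\Fold$. To \emph{update} it
with $b=z\odot w$, call $\Fold$ with $V=\{b\}$. If $b$ is negative and $H$ still
reads it, apply Lem.~\ref{lem:flower}(d) with $r=\eps$ and $\rho=\rho(b)$,
replace the flower by $(z,b,s_0,\dots,s_h)$, and call $\Fold$ again. An update is
a \emph{correction} if $b\equiv z$ and $H$ did not read $b$ before it, or if $b$
is negative and $H$ did.

\begin{lemma}\label{lem:sep}
A separator undergoes a small number of corrections.
\end{lemma}

\section{Learning Algorithm for Muller Automata}\label{sec:muller}
The progress learner keeps a list $V_0$ of words and a set of entries $(T,H)$, in
which $T$ is a flower with a positive top. Both are initially empty. An entry
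\emph{matches} an anchor $v$ if $v$ fixes a state $r$ of $H$ such that the word
$r$ is a loop. The prediction for $v$ is the sign of the bottom of a matching
entry of greatest height, and negative if no entry matches. A mistake on $v$ is
treated as follows.
\begin{itemize}
\item If no entry matches, let $T'=(v)$.
\item Otherwise let $(T,H)$ and $r$ be responsible for the prediction. On a copy
of $T$ with no marks, evaluate $\test(rvy)$ for $y\in S$ until the value $1$
appears. If it never does, delete the entry, add $rv$ to $V_0$, and stop. If it
does, with new return word $c'$, apply Lem.~\ref{lem:flower}(d) to the copy with
$b=v$ and $\rho=yc'$. This gives a flower $T'$.
\end{itemize}
Finally, call $\Fold(T',V_0\cup\{v\})$ and add the result as a new entry.

\begin{lemma}\label{lem:muller}
For a Muller target, this learner makes a small number of mistakes.
\end{lemma}

\section{Learning Algorithm for Rabin Automata}\label{sec:rabin}
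The Muller learner stores the sets at which the sign changes. In
Example~\ref{ex:horn} there are exponentially many of them, so the Rabin learner
must generalize. It delegates some examples to recursive copies of itself
(Sec.~\ref{sec:cells}) and treats the others like examples of a Horn formula
(Sec.~\ref{sec:groups}).

\subsection{Cells and Recursion}\label{sec:cells}
A Rabin learner has a domain and a \emph{level}. The outermost learner has level
$\ell$. A learner of level $j$ may \emph{fail}, and it then returns a
\emph{certificate}, which is a list of $2^j$ loops. A learner of level $0$ fails
at once with the certificate $\{\eps\}$.

A learner of level $j>0$ keeps a \emph{catalogue} of DFAs returned by $\Fold$,
which is initially empty. A \emph{cell} is a pair $(H,r)$, where $H$ is in the
catalogue and $r$ is a state of $H$ that is a loop of $D$. For each cell we run a
learner of level $j-1$ on the domain $H$ with base $r$. The cell is \emph{live}
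until that learner fails. If an anchor fixes $r$ in a live cell $(H,r)$, the
first such cell makes the prediction and receives the mistakes. All other anchors
are \emph{local}.

An \emph{epoch} is a period in which the catalogue and the set of live cells do
not change. The \emph{pattern} $\psi(v)$ of a local anchor $v$ is the set of
cells $(H,r)$ such that $v$ fixes $r$. All these cells have failed. For a word
$y$ built as a product of local examples, $\psi(y)$ denotes the intersection of
the patterns of these examples. For a set $B$ of such words, $y$ is \emph{exempt
from} $B$ if
\[
B\ne\emptyset\quad\text{and}\quad\psi(y)\supseteq\bigcap\nolimits_{b\in B}\psi(b).
\]
Thus a product is exempt iff each of its examples is. Every member of $B$ is
exempt from $B$, and exemption persists when $B$ grows.

\subsection{Learning the Local Examples}\label{sec:groups}
The data of this subsection is discarded at the end of each epoch. All its words,
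except those inside separators, are products of local examples.

A \emph{port} of an anchor $y$ is a pair $(\alpha,\gamma)$ of loops such that
$\alpha\gamma$ fixes every node $p$ fixed by $y$, inside $C(p,y)$. It gives
access to the hidden node $p\cdot\alpha$. A loop $w$ \emph{can be inserted} at
this port if $y\odot(\alpha w\gamma)$ is positive, and inserting it replaces $y$
by that word.

If $y=\mu e\nu$, we call the port $(\alpha_e,\gamma_e)=(\mu e,\nu)$ a \emph{gate}
for the anchor $e$. By Lem.~\ref{lem:anchor}(a), $e$ fixes $p\cdot\alpha_e$
inside $C(p,y)$. So each port $(\alpha,\gamma)$ of $e$ gives a \emph{transported}
port $(\alpha_e\alpha,\gamma\gamma_e)$ of $y$. Ports and gates keep these
properties in all extensions of $y$. If $y$ extends $e$, then $(\eps,\eps)$ also
serves as a gate.

\begin{definition}[Group]
A \emph{group} $G$ consists of a positive anchor $z_G$, a list of ports of $z_G$
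that includes $(\eps,\eps)$, and a set $B_G$ of negative anchors that occur in
$z_G$. We require that $z_G$ is not exempt from $B_G$.
\end{definition}

\subsubsection*{Prediction:}
When a group $G$ is created, we create a \emph{rule} $(z_G,\alpha,\gamma,B_G)$
for each of its ports, with a fresh separator for $z_G$. Rules outlive their
groups. The \emph{probe} of the rule for $v$ is $z_G\odot(\alpha v\gamma)$. The
rule \emph{fires} if $v$ is not exempt from $B_G$ and the DFA of its separator
reads the probe. We predict that $v$ is positive iff some rule fires.

\subsubsection*{Counterexample guided refinement:}
After a mistake on a positive $v$, we update every separator with its probe. We
then call $\Ins$ with $y=v$, $B=\emptyset$ and no absorbed group.

After a mistake on a negative $v$, we consider the rules that fired. A rule with
a negative probe has its separator updated, and a rule with a positive probe is
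deleted. Then we look for a current group $G$ such that $v$ is not exempt from
$B_G$ and can be inserted at a port $(\alpha,\gamma)$ of $G$. If there is one, we
call $\Ins$ with $y=z_G\odot(\alpha v\gamma)$, $B=B_G\cup\{v\}$ and $G$ absorbed.

\subsubsection*{The procedure $\Ins$:}
The procedure keeps gates in $y$ for $v$ and for the anchors of the absorbed
groups. The \emph{available} ports are $(\eps,\eps)$, the gate for $v$, and the
transported ports of the absorbed groups. A group $G$ is called \emph{exempt} if
$z_G$ is exempt from the current $B$. One absorbed group may be the \emph{head},
and initially none is. The following steps are applied as long as possible.
\begin{enumerate}
\item[I1] Let $G$ be a current group that is neither absorbed nor exempt, such
that $y$ is not exempt from $B_G$. If $\gamma z_G\alpha$ can be inserted at an
available port, for some port $(\alpha,\gamma)$ of $G$, insert it. Declare $G$
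absorbed and add $B_G$ to $B$.
\item[I2] Let $G\ne G'$ be absorbed, with ports $(\alpha,\gamma)$ and
$(\alpha',\gamma')$. If $d=z_G\odot(\alpha\gamma'z_{G'}\alpha'\gamma)$ is
negative, is not in $B$, and can be inserted at an available port, insert it and
add it to $B$.
\item[I3] If the head is missing or exempt and some absorbed $G$ is not exempt,
make $G$ the head. Replace $y$ by $\rot(y,z_G)$ and recompute the gates, taking
$(\eps,\eps)$ for $G$.
\item[I4] If $v$ is positive, can be inserted at a port of the head, and I4 has
not been applied since the head was chosen, insert it.
\end{enumerate}
If $y$ is now exempt from $B$, we call $\Repair(y,B)$, which ends the epoch.
Otherwise the absorbed groups that are not exempt are \emph{dissolved}, and all
other groups stay. We create a group with anchor $y$ and set $B$. If no group is
dissolved, its only port is $(\eps,\eps)$. Otherwise it receives the transported
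ports of the dissolved groups, one of which is the head. It also receives the
gate for $v$ if $v$ is positive, the head alone is dissolved, and I4 has not been
applied since the head was chosen.

\begin{lemma}[Local Mistakes]\label{lem:local}
In each epoch there is a small number of mistakes on local examples.
\end{lemma}

\section{Counterexample Analysis for Cells}\label{sec:repair}
$\Repair(y,B)$ is called when the patterns do not separate the positive anchor
$y$ from the negative anchors $b_1,\dots,b_m$ of $B$. Either a cell is missing,
or these anchors occupy disjoint parts of the target.

\begin{example}
Let $L$ require infinitely many $a$ and infinitely many $b$. The negative words
$a^\pi$ and $b^\pi$ occur in the positive word $(a^\pi b^\pi)^\pi$. By (R1) they
fix no common reachable state of any Rabin automaton for $L$. So such an
automaton has at least two states, although $L$ has a single residual.
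\end{example}

\subsubsection*{Looking up a flower:}
Let $T=(e,t)$ be a flower with $e$ negative. $\Look(T)$ calls $\Fold(T,V)$. The
list $V$ contains $e$, $t$, and the words $rw$ for which $(H,r)$ is a failed cell
and $w$ is in its certificate. All such calls of one learner share the lists
$S,R,O$. Let $t'$ be the new top.
\begin{itemize}
\item If $H$ is not in the catalogue, we add it and leave $\Repair$.
\item Otherwise, if $H$ has two failed cells $(H,r)$ and $(H,r')$, with
certificates $P$ and $P'$, the learner fails with $t'rP\cup t'r'P'$.
\item Otherwise $\Look$ \emph{returns}. We show in Appendix~\ref{app:repair}
that $(H,\eps)$ is then a failed cell.
\end{itemize}

\subsubsection*{The procedure $\Repair$:}
\begin{enumerate}
\item Put $t=y$. For $i=1,\dots,m$, apply $\Look$ to $(b_i,\rot(t,b_i))$ and call
the resulting flower $(e_i,t)$. Let $P_i$ be the certificate of $(H,\eps)$. For
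$w\in P_i$, let $\rho_i(w)$ be the word from Lem.~\ref{lem:fold}(a).
\item Put $T=(e_1,\rot(t,e_1))$. For $i=2,\dots,m$, offer to $T$ the loops
\[
w\;\rho_i(w')\;e_i\;w'\;\rho_1(w)\qquad(w\in P_1,\ w'\in P_i)
\]
until one is accepted. If none is, write the current top as $t=\mu e_i\nu$ and
fail with $tP_1\cup t\mu e_iP_i$.
\item Apply $\Look$ to $T$ another $\Lambda+1$ times.
\end{enumerate}

\begin{lemma}[New Cell or Doubling]\label{lem:repair}
$\Repair$ either adds a DFA to the catalogue or makes the learner fail. The
certificate then has the form $\lambda P\cup\lambda'P'$, where $P,P'$ are
certificates of cells. For every built word $u$ that fixes $\tilde u$ in $M$, the
sets of states $q\cdot u\lambda P$ and $q\cdot u\lambda'P'$ of $A$ are disjoint.
\end{lemma}

\begin{lemma}\label{lem:cells}
Each Rabin learner creates a small number of cells.
\end{lemma}

\section{Complexity}\label{sec:complexity}
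Let $m$ be the length of the longest counterexample received so far. The
following bounds hold at every moment of the run, and the algorithms are not
given the size of the target.

\begin{theorem}[Rabin and Streett Automata]\label{thm:rabin}
There is a deterministic algorithm that exactly learns the language of every
deterministic Rabin automaton of size $N$ in time $N^{O(\log^2N)}\cdot\poly(m)$,
using equivalence queries and compressed membership queries. The same holds for
deterministic Streett automata.
\end{theorem}

\begin{theorem}[Muller Automata]\label{thm:muller}
With the same queries, there is a deterministic algorithm that exactly learns the
language of every deterministic Muller automaton of size $N$ in time
$\poly(N,m)$.
\end{theorem}

B\"uchi, co-B\"uchi and parity conditions are special Rabin conditions, so the
theorems cover all six standard types of deterministic automata. A hypothesis
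depends on $u$ only through $M(u)$, and on $v$ only through its effect on
finitely many DFAs. It is therefore a succinct description of a family of DFAs,
and a teacher who holds an automaton can decide the equivalence queries.

\section{Discussion and Future works}
Neither algorithm reconstructs the target or a canonical automaton. The Rabin
learner draws conclusions about the number of hidden states only when it fails,
and then it doubles that number.

Three questions remain. The first is whether the bound for Rabin automata can be
made polynomial. Our recursive calls overlap, and we do not know how to share
their work. The second is whether compression can be avoided. We need it for the
nested powers, which turn words that permute hidden states into words that fix
them. The third is whether comparable bounds hold when hypotheses must be B\"uchi
automata, as in the framework of~\cite{LCZL17}. We have not optimized the
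polynomials or implemented the algorithms.

\newpage
\appendix
\section*{Appendix}
Appendices~\ref{app:anchor} and~\ref{app:fold} treat the common tools, and
Appendix~\ref{app:muller} the Muller learner. Appendices~\ref{app:local}
and~\ref{app:repair} analyze the Rabin learner. Appendix~\ref{app:main} proves
the theorems.

\section{Proofs of Lem.~\ref{lem:anchor} and
Lem.~\ref{lem:flower}}\label{app:anchor}

\begin{proof}[of Lem.~\ref{lem:anchor}]
(a) Let $e=v^\pi$. In a DFA with at most $K$ states, a run on $v^\pi$ closes a
cycle of $v$-steps within $K$ steps, and the length of the cycle divides $\pi$.
A second copy of $e$ only repeats this cycle. In particular $ee\equiv e$.

(b) The word $e\odot w$ ends with $e$, so $e$ fixes $p$ by (a). It begins with
$ew$, which gives the inclusion. Part (c) is immediate.

(d) Sum $K^2+1-|C(p,e)|$ over the nodes $p$ fixed by $e$. The sum is at most
$\Lambda$, and by (b) it does not increase from $e$ to $e'=e\odot w$. If it is
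unchanged, then $e$ and $e'$ fix the same nodes with the same edges. By (a) this
gives $ee'\equiv e$. Since $e'$ begins with $e$, we have
$e'\equiv ee'\equiv e$.

(e) Let $y=\mu e\nu$, $p=(q,d_0)\cdot y$ and $p'=p\cdot\mu e$. The word
$e\nu y\mu e$ fixes $p'$, and its edges from $p'$ are exactly $C(p,y)$. Both
nodes are reliable. \qed
\end{proof}

\begin{proof}[of Lem.~\ref{lem:flower}]
Roots are reliable. Part (a) follows from Lem.~\ref{lem:anchor}(a,b), and the
inclusions are strict because the signs alternate. For (b),
Lem.~\ref{lem:anchor}(c) shows inductively that $t_i'$ fixes $x$ with edges
$C_i\cup C(x,w)$. For (c), use induction and $t_{i-1}t_it_{i-1}\equiv t_i$.

For (d), let $p=x\cdot rb$. This node is reliable, and $b$ fixes it inside $C_0$.
The word $\rho t_irb$ fixes $p$ with edges exactly $C_i$. Hence so does $s_i$,
and $s_i$ has the sign of $t_i$. \qed
\end{proof}

\section{Correctness and Termination of $\Fold$}\label{app:fold}
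Fix a moment and a root $x$ of the current flower, and put $C=C(x,t_0)$. Let $Z$
be the set of nodes from which some word of $R$ leads to $x$ inside $C$. Let
$\chi(w)=1$ if the run from $x$ on $w$ stays in $C$ and ends in $Z$, and
$\chi(w)=0$ otherwise. We use two observations.
\begin{enumerate}
\item[(T1)] If $\chi(w)=1$, then $\test(w)$ returns $1$. Indeed, some $wc$ with
$c\in R$ fixes $x$ inside $C$, and Lem.~\ref{lem:flower}(b) applies.
\item[(T2)] If $w$ is marked, then $\chi(w)=1$. Indeed, let $e$ and $ewc'$ be the
bottoms just before and after $w$ was marked. By Lem.~\ref{lem:anchor}(b), both
fix every node $p$ that the current $t_0$ fixes. So $wc'$ fixes $p$ inside
$C(p,t_0)$.
\end{enumerate}
When rows are computed with $\chi$, the row of $w$ is zero if its run leaves $C$,
and it otherwise depends only on the node $x\cdot w$. Add a sink, with zero row,
to the nodes on $C$. Write $p\sim p'$ if both rows are zero, or if $p,p'$ have
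the same row and the same state of $D$. Call $(x,C,Z,\sim)$ the \emph{profile}.
For fixed $x$ and $C$, the set $Z$ grows with $R$. For fixed $x,C,Z$, adding
suffixes refines $\sim$, and it does so strictly at most $K$ times.

\begin{proof}[of Lem.~\ref{lem:fold}]
Take the main root. By Lem.~\ref{lem:flower}(c), $x$ and $C$ are constant while
the class of $t_0$ is. Call a pass \emph{quiet} if neither this class nor $Z$
changes during it. In a quiet pass, all tests run for real agree with $\chi$, by
(T1) and (T2). Step 2 then finds at most one state for each node. If step 3 adds
a suffix, let $r=H(w_1)$, which is defined because the two values differ. The
suffix separates $ra$ from the target of the $a$-transition of $r$, or from the
sink if there is no such transition. So it strictly refines $\sim$.

Hence at most $(\Lambda+1)(K+1)^2$ passes are not quiet or add a suffix. Consider
two consecutive passes of the remaining kind. They test the same words. In the
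second one, the words with $\chi=1$ are already marked, and the others cannot be
accepted, by (T2). The words of $O$ that were rejected are rejected again, since
no class has changed. So $\Fold$ stops.

The last pass accepts nothing. By (T1) and (T2), its tests agree with $\chi$ for
\emph{every} root. This bounds the size of $H$. It also shows that for
$w\in V\cup\{\eps\}$, the DFA reads $w$ iff $\row(w)\ne0$, and that $H(w)$ is
then the state with the row and the $D$-state of $w$. Parts (b) and (c) follow,
since $\chi(\eps)=1$. For (a), some $wy$ with $y\in S$ is marked, say with return
word $c'$. Take $\rho(w)=yc'$ and use the argument for (T2). \qed
\end{proof}

The proof also shows that the returned DFA is determined by the final profile at
the main root.

\begin{proof}[of Lem.~\ref{lem:count}]
Consider two calls whose results have the same key, and hence the same main root
$x$. The earlier bottom $e$ is in $O$ during the later call. By
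Lem.~\ref{lem:flower}(b) it cannot be rejected in the last pass, so it was
accepted before. By Lem.~\ref{lem:anchor}(b), $C(x,e)$ is contained in the later
set $C$. Thus, for a fixed key, $C$ only grows. For fixed $C$ the set $Z$ only
grows, and for fixed $C,Z$ the relation $\sim$ only gets finer. So at most
$\kappa(K^2+1)(K+1)^2$ profiles occur. \qed
\end{proof}

\begin{proof}[of Lem.~\ref{lem:sep}]
Each replacement of the flower increases its height, so there are fewer than
$K^2$ replacements. Between two of them the profile, and hence $H$, changes at
most $(\Lambda+1)(K+1)^2$ times. The bottom always extends $z$. So if
$b\equiv z$, then $b$ fixes the root inside $C$, and $H$ reads $b$ after the
update by Lem.~\ref{lem:fold}(b). If $b$ is negative, the update either makes $H$
stop reading $b$ or replaces the flower. Thus every correction changes $H$ or
replaces the flower. \qed
\end{proof}

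\section{Correctness of the Muller Learner}\label{app:muller}
\begin{proof}[of Lem.~\ref{lem:muller}]
We first define keys. Take a flower with a positive top and main root $x$, and
let $I_i$ be the set of states of $A$ on $C(x,t_i)$. If $t_0$ is positive, the
key is $(x,+,I_0)$. Otherwise $I_1$ exists and is accepting. Choose a minimal
$I\in\mathcal F$ with $I_0\subseteq I\subseteq I_1$, and a state
$s\in I\setminus I_0$. The key is then $(x,-,I\setminus\{s\})$.

Adding the bottom of another flower with the same key changes no $I_i$ in the
first case. In the second case it changes only $I_0$, which stays inside
$I\setminus\{s\}$ and so remains rejecting by the minimality of $I$. There are at
most $Kk(|Q|+1)$ keys. By the proof of Lem.~\ref{lem:count}, the number of
profiles is small.

Suppose that two entries are added with the same height and the same profile, and
hence the same DFA $H$. The later one is added after a mistake on some $v$. It
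matches $v$ by Lem.~\ref{lem:fold}(b), and it is higher than every entry that
matched $v$. So the earlier entry had been deleted, and a word $w$ read by $H$
had been put into $V_0$.

The later call checked $w$. So the run from $x$ on $w$ stays in $C$ and ends in a
node that is not equivalent to the sink. The profiles are equal, so when the
earlier entry was added we already had $\chi(wy)=1$ for some $y\in S$. The lists
$S$ and $R$ only grow, so by (T1) that entry would not have been deleted. This is
a contradiction.

Hence the number of additions is small. Every mistake adds or deletes an entry.
\qed
\end{proof}

\section{Mistake Bound for Local Examples}\label{app:local}
\begin{proof}[of Lem.~\ref{lem:local}]
Let $F$ be the number of cells, which is small by Lem.~\ref{lem:cells}. (The
proof of that lemma does not use the present one.) A call of $\Ins$ applies I1
and I3 at most once per group, I2 at most once per ordered pair of ports, and I4
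at most once per head.

\medskip\noindent\emph{Choosing nodes in hindsight.}
Fix a moment of the epoch. For each current group put $p_G=(q,d_0)\cdot z_G$. Now
go backwards in time. If $G$ was dissolved into $G^*$ and had the gate
$(\alpha_G,\gamma_G)$, put $p_G=p_{G^*}\cdot\alpha_G$. Then $z_G$ fixes $p_G$.
Writing $C_G=C(p_G,z_G)$, we have $C_G\subseteq C_{G^*}$.

A port $(\alpha,\gamma)$ of $G$ \emph{names} the node $p_G\cdot\alpha$, and
transport preserves the named node. Since $(\eps,\eps)$ is a port of every group,
each $p_G$ is named by a port of a current group. So $p_G$ is reliable, and $C_G$
is accepting.

If ports $(\alpha,\gamma)$ of $G$ and $(\alpha',\gamma')$ of $G'$ name the same
node, Lem.~\ref{lem:anchor}(c) gives
\begin{equation}\label{eq:union}
z_G\odot(\alpha\gamma'z_{G'}\alpha'\gamma)\ \text{ fixes }p_G
\text{ with edges exactly }C_G\cup C_{G'}.
\end{equation}

\medskip\noindent\emph{Claim 1. Let $G\ne G'$ exist at the same time and name a
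common node. If $C_G\cup C_{G'}$ is accepting, then $z_G$ is exempt from $B_{G'}$
or $z_{G'}$ is exempt from $B_G$.}

Let $G$ be the younger group and consider the end of the call that created it. If
$G'$ was absorbed, then it is exempt, since it survived. Otherwise, by
(\ref{eq:union}), the word $\gamma'z_{G'}\alpha'$ could be inserted at an
available port. Since I1 was not applicable, one of the two exemptions holds.

\medskip\noindent\emph{Claim 2. The ports of a group name pairwise different
nodes.}

We use induction on the time of creation. Suppose that $G\ne G'$ are dissolved
into $G^*$ and name a common node. If $C_G\cup C_{G'}$ is accepting, then Claim~1
and $B_G\cup B_{G'}\subseteq B_{G^*}$ show that one of them is exempt from
$B_{G^*}$. Then it would not have been dissolved.

If the union is rejecting, the word $d$ in (\ref{eq:union}) is negative. It fixes
$p_G$ inside $C_{G^*}$, so it can be inserted at the gate of $G$. Since I2 was
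not applicable, $d\in B_{G^*}$. All examples of $z_G$ occur in $d$, so $G$ is
exempt, which is again a contradiction.

Finally, suppose that the gate for $v$ is added and names the same node as a port
of the head. The example $v$ fixes this node inside $C_{G^*}$. So $v$ could be
inserted at that port, and I4 was applicable. This proves the claim.

\medskip\noindent\emph{The number of ports.}
Fix a node and a pair $c$. Consider the current groups $G$ that name this node
and for which $C_G$ satisfies $c$. By (R2), Claim~1 applies to any two of them.
If $z_{G'}$ is exempt from $B_G$, then
\[
\psi(z_{G'})\supseteq\bigcap\nolimits_{b\in B_G}\psi(b)\supsetneq\psi(z_G),
\]
because the members of $B_G$ occur in $z_G$ and $z_G$ is not exempt from $B_G$.
So the patterns of these groups form a strict chain, and there are at most $F+1$
of them. By Claim~2, the current groups have at most $\Pi=Kk(F+1)$ ports in
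total. This total never decreases.

\medskip\noindent\emph{Productive calls.}
A call of $\Ins$ that creates a group is \emph{idle} if it dissolves exactly one
group $G$, adds no port, ends with $y\equiv z_G$, and ends with a set $B$ that
has the same intersection of patterns as $B_G$ (or both sets are empty).
Otherwise it is \emph{productive}.

At most $\Pi$ calls increase the number of ports, and these include all calls
that dissolve no group. Hence at most $\Pi$ calls dissolve two or more groups. In
every other call a group $G$ is replaced by one whose anchor extends $z_G$,
because $G$ is the head, and whose set contains $B_G$. These replacements form at
most $2\Pi$ sequences. In each sequence the class changes at most $\Lambda$ times
and the intersection of patterns at most $F+1$ times. So the number of productive
calls is small.

\medskip\noindent\emph{Idle calls.}
Consider an idle call that dissolves $G$. All other absorbed groups are exempt
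from $B$, and hence from $B_G$. If $G$ was absorbed by I1, then $y$ was not
exempt from $B_G$ at that time. The examples in $y$ were $v$ and examples of
other absorbed groups. So $v$ is not exempt from $B_G$. If $G$ was absorbed from
the start, the same holds by the choice of $G$.

A negative $v$ belongs to $B$ and is exempt. Therefore $v$ is positive. No port
was added, so I4 was applied at a port $(\alpha,\gamma)$ of $G$ after $G$ became
the head. From that time on $y$ extends $z_G$, and by Lem.~\ref{lem:anchor}(d) it
has the class of $z_G$ throughout. Hence $z_G\odot(\alpha v\gamma)\equiv z_G$.

Consider a period without productive calls. The classes, ports and exemptions of
the groups are constant in it. After the first idle call on a group, each of its
ports has a rule with these data. Such a rule is not deleted in the period. Its
deletion would need a negative example that is not exempt and can be inserted at
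the port, and that example would cause a productive call. Each later idle call
that applies I4 at this port follows a mistake on which the rule did not fire,
although $v$ is not exempt and the probe has the class of $z_G$. That is a
correction of its separator. By Lem.~\ref{lem:sep}, the period contains a small
number of idle calls.

\medskip\noindent\emph{Conclusion.}
The number of calls of $\Ins$ is small. Hence so are the number of mistakes on
positive examples and the number of rules. Each mistake on a negative example
deletes a rule or corrects a separator, so their number is small too. \qed
\end{proof}

\section{Correctness of the Counterexample Analysis for Cells}\label{app:repair}

\begin{proof}[of Lem.~\ref{lem:cells}]
Give a flower $(e,t)$ returned inside $\Look$ the key $(x,c)$, where $x$ is its
main root and $c$ is a pair satisfied by $C(x,t)$. The bottom of another flower
with this key fixes $x$, is rejecting there, and avoids $\Fin_c$. Adding its
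edges keeps $C(x,e)$ rejecting by (R1), and keeps $C(x,t)$ accepting by (R2).
There are at most $Kk$ keys, and Lem.~\ref{lem:count} applies. Each DFA gives at
most $K$ cells. \qed
\end{proof}

\begin{proof}[of Lem.~\ref{lem:repair}]
\emph{When $\Look$ returns.}
Every bottom in $\Repair$ extends some $b_i$, so it ends with a local example.
Suppose that $\Look(e,t)$ returns. If an anchor that ends with a local example
fixes a state $r$ of $H$, then that example fixes $r$, by
Lem.~\ref{lem:anchor}(a). If $r$ is a loop, the cell $(H,r)$ has therefore
failed. By Lem.~\ref{lem:fold}(b), $e$ fixes the state $\eps$. So $(H,\eps)$ has
failed, and it is the only failed cell of $H$. An anchor that occurs in $e$ fixes
the state of $H$ reached at the end of its occurrence, and this state is a loop.
Hence:
\begin{quote}
($*$) Every anchor that occurs in $e$ and ends with a local example fixes the
state $\eps$ of $H$.
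\end{quote}

\noindent\emph{Step 3 cannot be completed.}
Otherwise, by Lem.~\ref{lem:anchor}(d), one of its calls $\Look(e,t)$ returns
without changing the class of the bottom. All the $e_i$, and thus all the $b_i$,
occur in $e$. By ($*$), the cell $(H,\eps)$ belongs to every $\psi(b_i)$. Since
$y$ is exempt from $B$, it belongs to $\psi(y)$. So every example in $y$ fixes
$\eps$.

The top $t$ is a product of blocks, each of which is an example in $y$ or a
bottom that has appeared in this run of $\Repair$. This holds for $y$, and
accepted offers preserve it. Rotations preserve it too, as we take the
occurrence of $b_i$ in a copy of $y$ and that of $e_1$ as a block. Each of these
bottoms occurs in $e$. So all blocks fix $\eps$, and $H$ reads $t$.

Let $x$ be the main root. The call does not change the classes of $e$ and $t$, so
Lem.~\ref{lem:fold}(a) gives $C(x,t)\subseteq C(x,e)$. This contradicts
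Lem.~\ref{lem:flower}(a). So $\Repair$ adds a DFA or fails.

\medskip\noindent\emph{Failure in $\Look$.}
The node $x=(q\cdot u,d_0)\cdot t'$ is a root. For $w\in P$ and $w'\in P'$, the
words $rw$ and $r'w'$ are in $V$ and lead to the different states $r,r'$ of $H$.
By Lem.~\ref{lem:fold}(c), $x\cdot rw\ne x\cdot r'w'$. Both nodes have second
component $d_0$, so their states of $A$ differ.

\medskip\noindent\emph{Failure in step 2.}
Let $(e,t)$ be the current flower. Put $x=(q\cdot u,d_0)\cdot t$ and
$p=x\cdot\mu e_i$. Both nodes are reliable. Since $e$ extends $e_1$, the anchor
$e_1$ fixes $x$ inside $C(x,e)$. The anchor $e_i$ fixes $p$ inside $C(x,t)$.

Suppose that $x\cdot w=p\cdot w'=s$ for some $w\in P_1$ and $w'\in P_i$. By
Lem.~\ref{lem:fold}(a), the corresponding offer has the run
\[
x\xrightarrow{\,w\,}s\xrightarrow{\rho_i(w')}p\xrightarrow{\,e_i\,}p
\xrightarrow{\,w'\,}s\xrightarrow{\rho_1(w)}x .
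\]
Adding its edges to $C(x,e)$ gives exactly $C(x,e)\cup C(p,e_i)$, which is
rejecting by (R1). It adds nothing to $C(x,t)$. By Lem.~\ref{lem:flower}(b) the
offer would have been accepted. So the two sets of states are disjoint. \qed
\end{proof}

\section{Correctness and Termination of the Algorithms}\label{app:main}

\begin{proof}[of Thm.~\ref{thm:rabin} and Thm.~\ref{thm:muller}]
The algorithms stop only when the teacher confirms a hypothesis, so it remains to
bound their time. Consider first a sound phase in which $N$ is at least the size
of $A$.

\medskip\noindent\emph{Domains.}
By Lem.~\ref{lem:fold}, a domain at recursion depth $i\le\ell$ has at most
$N^{i+1}\le K/N$ states. Its loops are loops of the enclosing domain, because the
transitions of $H$ respect the states of $D$.

\medskip\noindent\emph{The outermost Rabin learner does not fail.}
Its certificate would consist of the root-to-leaf labels of a complete binary
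tree of depth $\ell$, whose edges carry the words $\lambda,\lambda'$ of
Lem.~\ref{lem:repair}. When this learner fails, we build the labels of all paths
from the root before checking soundness. Apply Lem.~\ref{lem:repair} at each
inner vertex, with $u$ the label of the path to it. The $2^\ell>N$ words of the
certificate then lead from $q$ to pairwise different states of $A$, which is
impossible.

\medskip\noindent\emph{Mistakes.}
By Lem.~\ref{lem:cells}, a Rabin learner has a small number of cells, and hence
of epochs. By Lem.~\ref{lem:local}, it makes a small number of mistakes apart
from those passed to its cells. The recursion has depth $\ell$. So the phase has
$K^{O(\ell)}=N^{O(\log^2N)}$ learners and mistakes. For Muller targets,
Lem.~\ref{lem:muller} gives $N^{O(1)}$ mistakes. Let $W$ denote the respective
bound.

\medskip\noindent\emph{Time.}
The numbers of calls of $\Fold$, passes, suffixes, accepted offers and steps of
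$\Ins$ are polynomial in $W$. None of them depends on the lengths of the words,
because a binary search runs at most two tests for real. An accepted offer or a
step increases the greatest SLP depth by a small amount, since
$\log\pi\le K\log K$ and flowers have height below $K^2$. So all words have depth
$\poly(W,m)$, and each binary search has that many steps. The total SLP size, the
size of the hypotheses and the time of the phase are therefore $\poly(W,m)$. We
use this bound as the clock of every phase.

\medskip\noindent\emph{All phases.}
The soundness check of an aborted phase examines all quadruples of built words,
so it also takes time $\poly(W,m)$. A violation gives two words that reach the
same state of $M$ and are distinguished by $w^\omega$. One of them is
distinguished from the word labelling that state, so $M$ is refined. This happens
at most $|Q|$ times in the whole run. Once $N$ is at least the size of $A$, a
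phase that is sound so far is never aborted, so $N$ is not doubled again. Hence
the last guess is less than twice the size of $A$, there are polynomially many
phases, and the last one ends with a correct hypothesis. \qed
\end{proof}

\end{document}
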